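\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Observation}
\numberwithin{equation}{section}

\title[The critical order for rough Fourier integral operators]{The critical order for rough Fourier integral operators and applications to multilinear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all orders $m$ for which every Fourier integral operator with amplitude in $L^pS^m_\varrho$ and strongly non-degenerate phase in $\Phi^2$ maps $L^q(\R^n)$ to $L^r(\R^n)$, where $1/r=1/p+1/q$. The result covers all $n\ge2$, $0\le\varrho\le1$ and $1\le p,q\le\infty$. The critical order is explicit, and it is itself admissible exactly when $p=\infty$, $2<q<\infty$ and $\varrho>0$. We also obtain bounds for rough multilinear operators, with the optimal order when the input exponents lie on the same side of $2$.
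\end{abstract}
\maketitle

\section{Introduction and summary of the results}

This paper concerns Fourier integral operators (FIOs)
\[
T_af(x)=(2\pi)^{-n}\int_{\R^n}e^{i\varphi(x,\xi)}a(x,\xi)\widehat f(\xi)\dd\xi,\qquad n\ge2,
\]
whose amplitude is smooth in $\xi$ but only measurable in $x$.

For smooth amplitudes, the sharp local $L^q$ theory is due to A.~Seeger, C.~D.~Sogge and E.~M.~Stein \cite{SSS}. Global results for general H\"ormander classes were given by A.~Castro, A.~Israelsson and W.~Staubach \cite{CIS}. The rough class $L^\infty S^m_\varrho$ was introduced by C.~Kenig and Staubach \cite{KS}, and the corresponding FIOs were studied by D.~Dos Santos Ferreira and Staubach \cite{DS}. The classes $L^pS^m_\varrho$ come from work of N.~Michalowski, D.~Rule and Staubach \cite{MRS}.

The closest earlier result is that of S.~Rodr\'iguez-L\'opez and Staubach \cite[Theorems 4.4 and 4.8]{RS}. For $a\in L^pS^m_\varrho$ and a strongly non-degenerate phase in $\Phi^2$, they proved that $T_a:L^q\to L^r$, $\frac1r=\frac1p+\frac1q$, provided that $m$ is less than
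\[
\mathfrak m=-\frac{n(1-\varrho)}{\min(2,p,q)}-(n-1)\cdot
\begin{cases}
\frac12\big(\frac1p+\frac1{\min(p,q)}\big),&p<2\text{ or }q<p',\\
\frac12-\frac1q,&p,q\ge2,\\
\big(1-\frac2p\big)^{-1}\big(\frac1q-\frac12\big),&p>2,\ p'\le q\le2.
\end{cases}
\]

We show that the true threshold is
\begin{equation}\label{mc}
m_c(\varrho,p,q)=-\frac{n(1-\varrho)}{\min(2,p,q)}-(n-1)\Big[(2\varrho-1)_+\Big|\frac1q-\frac12\Big|+\min(\varrho,1-\varrho)\,\Theta\Big],
\end{equation}
where
\[
\Theta=\max\Big\{0,\ \frac1{\max(2,p')}-\frac1q,\ \frac1{\max(p,q)}-\frac1{q'}\Big\}.
\]
More precisely (Theorem \ref{main}), \emph{all these operators are bounded if and only if either $m<m_c$, or $m=m_c$, $p=\infty$, $2<q<\infty$ and $\varrho>0$.} Every counterexample has the wave phase $x\cdot\xi+|\xi|$.

Since $\Theta\le2|\frac1q-\frac12|$, the bracket in \eqref{mc} is at most $|\frac1q-\frac12|$. Hence $m_c\ge\mathfrak m$. The inequality is strict unless $q=2\le p$, or $\varrho=1$ and either $p=\infty$ or $p,q\ge2$. For example, $m_c(1,p,q)=-(n-1)|\frac1q-\frac12|$ for every $p$, and
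\[
m_c(\varrho,\infty,q)=\begin{cases}-\frac{n(1-\varrho)}q-(n-1)(2\varrho-1)_+\big(\frac1q-\frac12\big),&q\le2,\\[2pt]
-\frac{n(1-\varrho)}2-\varrho(n-1)\big(\frac12-\frac1q\big),&q\ge2.\end{cases}
\]
Later papers on the case $p=\infty$, by X.~Zhu and coauthors among others, allow rough phases as well. To our recollection the order $(\varrho-n)/2$ for $p=q=\infty$ occurs there, and we claim no novelty for it.

The method also applies to the multilinear operators
\[
T_a(f_1,\dots,f_N)(x)=(2\pi)^{-Nn}\int_{\R^{Nn}}a(x,\xi_1,\dots,\xi_N)\prod_{i=1}^Ne^{i\varphi_i(x,\xi_i)}\widehat{f_i}(\xi_i)\dd\xi_1\cdots\mathrm d\xi_N .
\]
Theorem \ref{multi} improves the bounds of \cite[Theorems 5.7 and 5.12]{RS} for these operators. For smooth bilinear amplitudes of type $(1,0)$, finer results are due to Rodr\'iguez-L\'opez, Rule and Staubach \cite{RRS} and to T.~Kato, A.~Miyachi and N.~Tomita \cite{KMT}.

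The proof removes the roughness by expanding the amplitude in Fourier series on cubes of side $|\xi|^\varrho$. This is a device of R.~Coifman and Y.~Meyer \cite{CM}, which is also used in \cite{RS}. What remains is an $L^q(\ell^{p'})$ estimate for a family of smooth operators. We prove it with the angular decomposition of \cite{SSS}, taking an aperture adapted to $\varrho$ (compare \cite{CIS}). The argument at the critical order follows the strategy of M.~Pramanik, K.~Rogers and Seeger \cite{PRS}, whose Triebel--Lizorkin estimate essentially contains the local case $\varrho=1$. The counterexamples are random superpositions of focusing or spreading wave packets.

\section{Classes of amplitudes and non-degenerate phase functions}

\begin{definition}
Let $1\le p\le\infty$, $m\in\R$ and $0\le\varrho\le1$. The class $L^pS^m_\varrho$ consists of the measurable functions $a(x,\xi)$ that are smooth in $\xi$ for almost every $x$ and satisfy
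\[
\|\partial_\xi^\alpha a(\cdot,\xi)\|_{L^p}\le C_\alpha\langle\xi\rangle^{m-\varrho|\alpha|}\quad\text{for all }\alpha.
\]
The same condition with $\xi=(\xi_1,\dots,\xi_N)\in\R^{Nn}$ defines $L^pS^m_\varrho(n,N)$.
\end{definition}

\begin{definition}
A real function $\varphi\in C^\infty(\R^n\times(\R^n\setminus0))$, positively homogeneous of degree one in $\xi$, is in $\Phi^2$ if
\[
|\partial_\xi^\alpha\partial_x^\beta\varphi|\le C_{\alpha,\beta}|\xi|^{1-|\alpha|}\quad\text{for }|\alpha|+|\beta|\ge2.
\]
It is strongly non-degenerate (SND) if $|\det\partial_x\partial_\xi\varphi|\ge c>0$ everywhere.
\end{definition}

All phases below are SND and in $\Phi^2$. Hadamard's theorem \cite[Theorem 1.22]{Sch} says that a smooth map of $\R^n$ whose differential has a uniformly bounded inverse is a diffeomorphism onto $\R^n$. It follows that
\begin{equation}\label{bilip}
x\mapsto\nabla_\xi\varphi(x,\xi)\text{ is a bi-Lipschitz bijection of }\R^n,\text{ uniformly in }\xi .
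\end{equation}
The mean value theorem gives
\begin{equation}\label{lip}
|\partial_\xi^\alpha(\varphi(x,\xi)-\varphi(y,\xi))|\lesssim|x-y|\,|\xi|^{1-|\alpha|},\qquad|\alpha|\ge1 .
\end{equation}

Boundedness means an a priori inequality for Schwartz functions. We write $\Op(b)$ for the Fourier multiplier with symbol $b$, and we put
\[
u=1/q,\qquad w=1/p .
\]
Implicit constants never depend on the frequency scale.

\section{Tools in proving boundedness of rough FIOs}

To each integer $j\ge0$ we attach the parameters
\begin{gather*}
\lambda=2^j,\qquad L=2^{\lfloor\varrho j\rfloor},\qquad J=\min(L,\lambda/L),\qquad\theta=\max(L^{-1},\lambda^{-1/2}),\\
H=(\lambda/L)^n,\qquad K=J^{n-1},\qquad D=(L\theta)^{n-1}.
\end{gather*}
A dyadic shell meets about $H$ cubes of side $L$. For the wave phase, the corresponding wave packets travel in $K$ distinguishable directions and disperse by the factor $D$. Checking the cases $L^2\le\lambda$ and $L^2\ge\lambda$ separately, we find
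\begin{equation}\label{par}
\begin{gathered}
L\theta^2\le1\le\lambda\theta^2,\qquad J\le\theta^{-1}=\min(L,\lambda\theta),\\
DK=\theta^{1-n},\qquad D^2K=L^{n-1}.
\end{gathered}
\end{equation}
Formula \eqref{mc} says that
\[
\lambda^{-m_c}\approx\Lambda:=H^{\max(1/2,u,w)}D^{|1-2u|}K^\Theta .
\]
The square $0\le u,w\le1$ splits into six polygons, and $\log\Lambda$ is affine on each of them:
\begin{equation}\label{table}
\begin{array}{c|l|l}
&\text{region}&\Lambda/D^{|1-2u|}\\\hline
\mathrm R_1&u\le\frac12,\ w\le\frac12&H^{1/2}K^{1/2-u}\\
\mathrm R_2&\frac12\le w\le1-u&H^wK^{1-u-w}\\
\mathrm R_3&u\le\frac12,\ w\ge1-u&H^w\\
\mathrm R_4&\frac12\le u\le w&H^wK^{2u-1}\\
\mathrm R_5&1-u\le w\le u&H^uK^{u+w-1}\\
\mathrm R_6&u\ge\frac12,\ w\le1-u&H^u
\end{array}
\end{equation}

Let $j\ge1$. By a \emph{bump} we mean a smooth function $\psi$ that is supported in $\{|\xi|\approx\lambda\}$ and in a ball of radius $O(L)$, and that satisfies $|\partial^\alpha\psi|\lesssim L^{-|\alpha|}$.

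Let $\omega$ run over a maximal $\theta/4$-separated subset of the unit sphere. This set has $\approx\theta^{1-n}$ points. Take a partition of unity $\{\chi_\omega\}$, homogeneous of degree zero, with $\chi_\omega$ supported in $|\xi/|\xi|-\omega|\le\theta/2$ and $|\partial^\alpha\chi_\omega|\lesssim(\theta|\xi|)^{-|\alpha|}$. The kernel of the FIO with amplitude $b(\xi)$ is $\sum_\omega\kappa_b^\omega$, where
\[
\kappa^\omega_b(x,y)=(2\pi)^{-n}\int e^{i\varphi(x,\xi)-iy\cdot\xi}\,b(\xi)\chi_\omega(\xi)\dd\xi .
\]
Put
\[
W_\omega(x,y)=1+L|z\cdot\omega|+\theta^{-1}|z|,\qquad z=\nabla_\xi\varphi(x,\omega)-y .
\]
For $M>n$ and $t\ge1$, scaling and \eqref{bilip} give
\begin{equation}\label{Wint}
\int_{W_\omega\ge t}W_\omega^{-M}\dd y\lesssim t^{n-M}L^{-1}\theta^{n-1},\qquad\int W_\omega^{-M}\dd x\lesssim L^{-1}\theta^{n-1}.
\end{equation}

\begin{lem}\label{kernel}
Let $M$ be a positive integer.

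\emph{(a)} If $\psi$ is a bump, then $|\kappa_\psi^\omega|\lesssim L\theta^{1-n}W_\omega^{-M}$. This kernel is non-zero for only $O(D)$ values of $\omega$, and they all lie within $O(1/J)$ of the direction of any point of $\supp\psi$.

\emph{(b)} Let $b=\sum_kc_k\psi_k$, where the $\psi_k$ are bumps with boundedly overlapping supports and $\sum|c_k|^2\le1$. Then
\[
\sum_\omega\int|\kappa_b^\omega|^2W_\omega^{2M}\dd y\lesssim L^n .
\]
\end{lem}

\begin{proof}
Choose coordinates $\xi=(\xi_1,\xi')$ with $\omega=e_1$, and set $h(\xi)=\varphi(x,\xi)-\nabla_\xi\varphi(x,\omega)\cdot\xi$. Then $\kappa_b^\omega(x,y)$ is the inverse Fourier transform of $e^{ih}\chi_\omega b$, evaluated at $z$. On the support of this function, $\xi_1\approx\lambda$ and $|\xi'|\lesssim\lambda\theta$.

By homogeneity, $h$ and $\nabla h$ vanish on the positive $\xi_1$-axis. Taylor's formula in $\xi'$ therefore gives
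\[
|\partial_1^\ell h|\lesssim\theta^2\lambda^{1-\ell},\qquad|\partial_1^\ell\nabla_{\xi'}h|\lesssim\theta\lambda^{-\ell},\qquad|\partial_1^\ell\partial_{\xi'}^\beta h|\lesssim\lambda^{1-\ell-|\beta|}\quad(|\beta|\ge2).
\]
Writing $\chi_\omega(\xi)=\chi_\omega(1,\xi'/\xi_1)$, we also get $|\partial_1^\ell\partial_{\xi'}^\beta\chi_\omega|\lesssim\lambda^{-\ell}(\lambda\theta)^{-|\beta|}$.

By \eqref{par}, any product of the vector fields $L\partial_1,\theta^{-1}\partial_2,\dots,\theta^{-1}\partial_n$ thus maps $e^{ih}\chi_\omega\psi$ to a function that is $O(1)$ and is supported in $\supp\chi_\omega\cap\supp\psi$. This set has measure $\lesssim L\min(L,\lambda\theta)^{n-1}=L\theta^{1-n}$, so integration by parts proves the bound in (a).

The directions of the points of $\supp\psi$ lie in a cap of radius $O(L/\lambda)$. Since $\theta+L/\lambda\le2/J$ and $1+L/(\lambda\theta)\le2L\theta$, the rest of (a) follows.

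Finally, by Plancherel's theorem the left side in (b) is
\[
\lesssim\sum_\omega\sum_k|c_k|^2\,|\supp\chi_\omega\cap\supp\psi_k|\lesssim L^n.\qedhere
\]
\end{proof}

\begin{lem}\label{L2}
For $\zeta\in C_0^\infty(\R^n\setminus0)$, the FIO $T$ with amplitude $\zeta(\xi/\lambda)$ is bounded on $L^2$, uniformly in $\lambda$.
\end{lem}

\begin{proof}
The kernel of $TT^*$ is $(\lambda/2\pi)^n\int e^{i\lambda(\varphi(x,\xi)-\varphi(y,\xi))}|\zeta(\xi)|^2\dd\xi$. By \eqref{bilip}, \eqref{lip} and integration by parts, it is $O(\lambda^n(1+\lambda|x-y|)^{-n-1})$. Apply Schur's test.
\end{proof}

Let $\A_i$ denote averaging over the dyadic cubes of side $2^{-\lfloor\varrho i\rfloor}$. The next lemma is a form of a martingale inequality of A.~Garsia \cite{G}.

\begin{lem}\label{garsia}
Let $1<q<\infty$, and let $F_j\in L^q$, $j\ge1$, satisfy $F_j=\A_jF_j\ge0$. Then
\[
\Big\|\sum_jF_j\Big\|_q\le q\sum_{\ell\ge0}\Big(\sum_{i\ge1}\|\A_iF_{i+\ell}\|_q^q\Big)^{1/q}.
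\]
\end{lem}

\begin{proof}
We may assume that only finitely many $F_j$ are non-zero. Put $S_i=\sum_{j\le i}F_j$, $S_0=0$, $S=\sum_jF_j$ and $Y=\sup_i\A_i\sum_{j\ge i}F_j$. Then
\[
S^q\le q\sum_jF_jS_j^{q-1}=q\sum_i(S_i^{q-1}-S_{i-1}^{q-1})\sum_{j\ge i}F_j .
\]
The factor in parentheses is non-negative and constant on the cubes that define $\A_i$. Integrating gives $\int S^q\le q\int S^{q-1}Y$, so $\|S\|_q\le q\|Y\|_q$. It remains to note that $Y\le\sum_\ell(\sum_i(\A_iF_{i+\ell})^q)^{1/q}$.
\end{proof}

\section{Global $L^q$--$L^r$ boundedness of rough linear FIOs}

\begin{thm}\label{main}
Let $n\ge2$, $0\le\varrho\le1$, $1\le p,q\le\infty$, $\frac1r=\frac1p+\frac1q$ and $m\in\R$. The following are equivalent.
\begin{enumerate}
\item[(i)] $T_a:L^q\to L^r$ is bounded for every $a\in L^pS^m_\varrho$ and every SND phase in $\Phi^2$.
\item[(ii)] $T_a:L^q\to L^r$ is bounded for every $a\in L^pS^m_\varrho$ and the phase $x\cdot\xi+|\xi|$.
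\item[(iii)] Either $m<m_c(\varrho,p,q)$, or else $m=m_c(\varrho,p,q)$, $p=\infty$, $2<q<\infty$ and $\varrho>0$.
\end{enumerate}
\end{thm}

Clearly (i) implies (ii). In this section we prove that (iii) implies (i). Section \ref{sharp} shows that (ii) implies (iii).

\subsection{A vector-valued estimate}

Let $\sum_{j\ge0}\Psi_j=1$ be a Littlewood--Paley partition of unity. Let $\widetilde\Psi_j$ be the usual enlarged cut-offs, which equal $1$ on $\supp\Psi_j$ and, for $j\ge1$, are supported in $\lambda/4\le|\xi|\le4\lambda$. Fix $\chi\in C_0^\infty((-1,1)^n)$ with $\sum_{k\in\Z^n}\chi(\cdot-k)=1$, and $\widetilde\chi\in C_0^\infty((-2,2)^n)$ equal to $1$ on $\supp\chi$. Put
\[
\psi_{j,k}(\xi)=\widetilde\Psi_j(\xi)\widetilde\chi(\xi/L-k),\qquad T_{j,k}=T_{\psi_{j,k}},\qquad G_j^sf(x)=\big\|(T_{j,k}f(x))_k\big\|_{\ell^s}.
\]
For each $j$ we keep only the $O(H)$ indices $k$ with $\psi_{j,k}\ne0$. For $j\ge1$ these functions are bumps with boundedly overlapping supports.

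\begin{lem}\label{tail}
Let $j\ge1$ and $t\ge1$. If $f\in L^\infty$ vanishes on
\[
E(x,t)=\{y:W_\omega(x,y)<t\text{ for some }\omega\},
\]
then $G_j^2f(x)\lesssim t^{-n}L^{(n-1)/2}\|f\|_\infty$.
\end{lem}

\begin{proof}
We have $G_j^2f(x)=|T_bf(x)|$ for some $b=\sum c_k\psi_{j,k}$ with $\sum|c_k|^2=1$. Apply the Cauchy--Schwarz inequality in $(\omega,y)$, Lemma \ref{kernel}(b) with $M=2n$, and \eqref{Wint}. This gives
\[
\sum_\omega\int_{W_\omega\ge t}|\kappa_b^\omega|\dd y\lesssim L^{n/2}\big(\theta^{1-n}\,t^{-3n}L^{-1}\theta^{n-1}\big)^{1/2}\le t^{-n}L^{(n-1)/2}.\qedhere
\]
\end{proof}

\begin{prop}\label{vector}
For all $j\ge0$ and $1\le p,q\le\infty$,
\[
H^{1/p}\|G_j^{p'}f\|_q\lesssim\Lambda\|f\|_q .
\]
\end{prop}

\begin{proof}
Let $j=0$, where the argument is standard (compare \cite{DS}). Fix a unit vector $e$ and put $h=\varphi(x,\xi)-\nabla_\xi\varphi(x,e)\cdot\xi$. Since the sphere is connected, $|\partial_\xi^\alpha h|\lesssim|\xi|^{1-|\alpha|}$ for all $\alpha$. The dyadic piece of $(e^{ih}-1)\psi_{0,k}$ at $|\xi|\approx2^{-i}$ therefore has inverse Fourier transform $O(2^{-i(n+1)}(1+2^{-i}|z|)^{-n-2})$. Summing in $i$, we see that the kernel of $T_{0,k}$ is $O((1+|\nabla_\xi\varphi(x,e)-y|)^{-n-1})$. By \eqref{bilip} and Schur's test, $T_{0,k}$ is bounded on every $L^q$.

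Let $j\ge1$, and let $A(u,w)$ be the norm of $f\mapsto(T_{j,k}f)_k$ from $L^q$ to $L^q(\ell^{p'})$. Lemma \ref{L2} gives $\|T_{j,k}f\|_2\lesssim\|\psi_{j,k}\widehat f\|_2$, and hence
\[
A(\tfrac12,1)\le A(\tfrac12,\tfrac12)\lesssim1 .
\]
Lemma \ref{tail} with $t=1$ gives
\[
A(0,\tfrac12)\lesssim L^{(n-1)/2}=DK^{1/2}.
\]
By Lemma \ref{kernel}(a) and \eqref{Wint}, each $T_{j,k}$ has norm $O(D)$ on $L^1$ and on $L^\infty$. Thus
\[
A(0,1)\lesssim D,\qquad A(1,0)\lesssim DH .
\]
The kernels of all the $T_{j,k}$ have the common majorant $CL\theta^{1-n}\sum_\omega W_\omega^{-n-1}$, so
\[
A(1,1)\lesssim\theta^{1-n}=DK .
\]
Finally, $A(u,0)\lesssim H^{1/2}A(u,\frac12)$ by the Cauchy--Schwarz inequality.

These bounds show that $H^wA(u,w)\lesssim\Lambda$ at the eight points
\[
(0,0),\ (0,\tfrac12),\ (0,1),\ (\tfrac12,0),\ (\tfrac12,\tfrac12),\ (\tfrac12,1),\ (1,0),\ (1,1),
\]
which are the vertices of the polygons in \eqref{table}. By the Riesz--Thorin theorem for mixed norms \cite{BP}, $\log A$ is convex on the square. Since $\log\Lambda$ is affine on each polygon, the estimate holds everywhere.
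\end{proof}

\subsection{Boundedness below the critical order}

Let $a\in L^pS^m_\varrho$. Expand $\eta\mapsto a(x,L\eta)\Psi_j(L\eta)\chi(\eta-k)$ in a Fourier series on $k+(-\pi,\pi)^n$, multiply by $\psi_{j,k}$, and sum in $k$. We obtain
\begin{equation}\label{series}
a(x,\xi)\Psi_j(\xi)=\sum_k\sum_{l\in\Z^n}a_{j,k,l}(x)e^{il\cdot\xi/L}\psi_{j,k}(\xi).
\end{equation}
Integration by parts and Minkowski's inequality show that $\|a_{j,k,l}\|_p\lesssim\lambda^m\langle l\rangle^{-M}$ for every $M$. H\"older's inequality in $k$ gives
\begin{equation}\label{holder}
|T_{a\Psi_j}f(x)|\le\sum_l\|(a_{j,k,l}(x))_k\|_{\ell^p}\;G_j^{p'}\big(f(\cdot+l/L)\big)(x).
\end{equation}
The first factor on the right has $L^p$ norm $O(H^{1/p}\lambda^m\langle l\rangle^{-M})$. With $\sigma=\min(1,r)$, H\"older's inequality in $x$ and Proposition \ref{vector} yield
\[
\|T_af\|_r^\sigma\lesssim\sum_{j,l}\big(2^{j(m-m_c)}\langle l\rangle^{-M}\big)^\sigma\|f\|_q^\sigma .
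\]
The sum converges if $m<m_c$ and $M\sigma>n$.

\subsection{Boundedness at the critical order}

Now let $p=\infty$, $2<q<\infty$, $\varrho>0$ and $m=m_c$. By \eqref{table} and \eqref{par},
\begin{equation}\label{crit}
\lambda^mH^{1/2}L^{(n-1)(1/2-u)}\approx1 .
\end{equation}
The key point is that $G_j^2f$ is smaller on average over cubes of side much larger than $1/L$.

\begin{lem}\label{gain}
There is $\delta>0$ such that, for $1\le i\le j$,
\[
\|\A_iG_j^2f\|_q\lesssim2^{-\delta(j-i)}L^{(n-1)(1/2-u)}\|f\|_q .
\]
\end{lem}

\begin{proof}
Let $Q$ be a cube with centre $x_0$ and side $R=2^{-\lfloor\varrho i\rfloor}\in[1/L,1]$. Put $t=(LR)^{1/2}$ and $E=\bigcup_{x\in Q}E(x,t)$. We claim that
\[
|E|\lesssim Rt^{n-1}.
\]
If $y\in E$, then by \eqref{lip} there is an $\omega$ for which $z=\nabla_\xi\varphi(x_0,\omega)-y$ satisfies $|z\cdot\omega|\lesssim R$ and $|z|\lesssim R+t\theta$. If $t\theta\ge R$, summing over $\omega$ gives $|E|\lesssim\theta^{1-n}R(t\theta)^{n-1}=Rt^{n-1}$. If $t\theta<R$, then $E$ lies within distance $O(R)$ of the image of the sphere under the Lipschitz map $\nabla_\xi\varphi(x_0,\cdot)$. It is then covered by $O(R^{1-n})$ balls of radius $R$, so $|E|\lesssim R$. This proves the claim.

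Let $\|f\|_\infty\le1$. Apply the $L^2$ bound for $G_j^2$ to $f1_E$, and Lemma \ref{tail} to $f1_{\R^n\setminus E}$. Since $t/R=L/t$, we get
\[
\frac1{|Q|}\int_QG_j^2f\lesssim\Big(\frac{|E|}{R^n}\Big)^{1/2}+t^{-n}L^{(n-1)/2}\lesssim t^{-(n-1)/2}L^{(n-1)/2}.
\]
Here $t\approx2^{\varrho(j-i)/2}$. We also have $\|\A_iG_j^2f\|_2\lesssim\|f\|_2$. The Marcinkiewicz theorem now proves the lemma, with $\delta=\varrho(n-1)(1-2u)/4$.
\end{proof}

For $j\ge1$, let $\mathcal B_j$ be the set of smooth $b$ supported in $\supp\Psi_j$ with $|\partial^\alpha b|\le L^{-|\alpha|}$ for $|\alpha|\le n+1$. Put
\[
\mathcal M_jf=\sup_{b\in\mathcal B_j}|T_bf|,\qquad f_j=\Op(\widetilde\Psi_j)f .
\]
Then $|T_{a\Psi_j}f|\lesssim\lambda^m\mathcal M_jf$ almost everywhere. Expanding $b$ as in \eqref{series}, and using $T_bf=T_bf_j$, we find
\begin{equation}\label{Mj}
\mathcal M_jf\lesssim H^{1/2}\sum_l\langle l\rangle^{-n-1}G_j^2\big(f_j(\cdot+l/L)\big).
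\end{equation}

If $|x-x'|\le\sqrt n/L$, then by \eqref{lip} multiplication by $e^{i(\varphi(x',\xi)-\varphi(x,\xi))}$ maps $\mathcal B_j$ into $C\mathcal B_j$. Hence $\mathcal M_jf(x')\le C\mathcal M_jf(x)$, and consequently
\[
|T_{a\Psi_j}f|\lesssim F_j:=\lambda^m\A_j\mathcal M_jf .
\]
By \eqref{crit}, \eqref{Mj} and Lemma \ref{gain}, we have $\|\A_iF_j\|_q\lesssim2^{-\delta(j-i)}\|f_j\|_q$ for $i\le j$. Lemma \ref{garsia} gives
\[
\Big\|\sum_{j\ge1}|T_{a\Psi_j}f|\Big\|_q\lesssim\Big(\sum_j\|f_j\|_q^q\Big)^{1/q}\lesssim\|f\|_q ,
\]
where the last inequality follows by interpolation between $q=2$ and $q=\infty$. The term $j=0$ is covered by \eqref{holder} and Proposition \ref{vector}. Thus (iii) implies (i).

\section{Sharpness}\label{sharp}

In this section every phase is $x\cdot\xi+|\xi|$.

\subsection{Wave packets}

Fix $\phi$ with $0\ne\widehat\phi\in C_0^\infty(B(0,\frac14))$, and fix $\eta\in C_0^\infty(B(0,\frac12))$ equal to $1$ on $B(0,\frac14)$. For $j\ge1$ let
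\[
\mathcal K=\{k\in\Z^n:\ 0\le k_1,\dots,k_{n-1}<\lambda/L\le k_n<2\lambda/L\}.
\]
This set has $H$ elements. The balls $Q_k=B(Lk,L/2)$, $k\in\mathcal K$, are disjoint and lie in $\lambda/2\le|\xi|\le3n\lambda$. Let $g_k$ be the function with
\[
\widehat{g_k}(\xi)=L^{-n}e^{i|\xi|}\,\widehat\phi(\xi/L-k).
\]
Then
\begin{equation}\label{packet}
\begin{gathered}
\|g_k\|_2^2\approx L^{-n},\qquad\||x|g_k\|_2\lesssim\|g_k\|_2,\qquad\|g_k\|_1\lesssim DL^{-n},\\
|g_k(x)|\lesssim D^{-1}\big(1+J\big|x+k/|k|\big|\big)^{-n}.
\end{gathered}
\end{equation}
The first two bounds follow from Plancherel's theorem. For the others, write $g_k(x)=L^{-n}\sum_\omega\kappa^\omega_b(x,0)$ with $b=\widehat\phi(\cdot/L-k)$, and apply Lemma \ref{kernel}(a). The third bound then follows from \eqref{Wint}. For the fourth, note that $W_\omega(x,0)\ge1+|x+\omega|/\theta$. This gives $\sum_\omega W_\omega^{-n}\lesssim1$, and also $W_\omega\gtrsim1+J|x+k/|k||$ for the relevant $\omega$.

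Let $d=\lambda/(LJ)$, which is a positive integer. A \emph{row} is a non-empty intersection of $\mathcal K$ with a coset of $d\Z^{n-1}\times\{0\}$. There are $H/K$ rows, each with $K$ elements. Within a row, the directions $k/|k|$ are $c/J$-separated.

Let $\Gamma$ be a singleton, a row, or all of $\mathcal K$. Put
\[
\gamma=\#\Gamma,\qquad\mu=\max(1,\gamma/K),\qquad S_\Gamma=\Big(\sum_{k\in\Gamma}|g_k|^2\Big)^{1/2}.
\]
By \eqref{packet},
\begin{equation}\label{S}
\|S_\Gamma\|_\infty^2\lesssim\mu D^{-2},\qquad\|S_\Gamma\|_2^2\approx\gamma L^{-n}.
\end{equation}
For $q\ge2$, the inequality $\|S_\Gamma\|_2^2\le\|S_\Gamma\|_{q'}^{q'}\|S_\Gamma\|_\infty^{2-q'}$ then gives
\begin{equation}\label{Slow}
L^{n(1-u)}\|S_\Gamma\|_{q'}\gtrsim\mu^{1/2}(\gamma/\mu)^{1-u}D^{1-2u}.
\end{equation}

\subsection{Examples at one frequency scale}

In the next proposition, a moment bound with an infinite exponent means that the quantity is $O(1)$ for every outcome.

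\begin{prop}\label{random}
Let $j\ge1$. Suppose either that $q\ge2$ and $X=B(0,1/L)$, or that $q\le2$ and $X=B(0,1)$. Then there are a random Schwartz function $f$, a random amplitude $a$, and random bounded functions $c_k\ge0$, $k\in\mathcal K$, vanishing outside $X$, with the following properties.
\begin{enumerate}
\item[(a)] $\widehat f$ is supported in $\lambda/4\le|\xi|\le6n\lambda$, and $\E\|f\|_q^q\lesssim|X|$.
\item[(b)] $|\partial_\xi^\alpha a(x,\xi)|\le C_\alpha L^{-|\alpha|}\sum_kc_k(x)1_{Q_k}(\xi)$, and $\E\,c_k(x)^p\lesssim1$ for all $k$ and $x$.
\item[(c)] $T_af\ge0$, and $\mathbb P(T_af(x)\ge c\Lambda)\ge c$ for every $x\in X$.
\end{enumerate}
Here $c>0$ is independent of $j$.
\end{prop}

\begin{proof}
The support condition in (a) can be imposed at the end, by applying to $f$ a smooth dyadic multiplier equal to $1$ on $\bigcup Q_k$. We choose $\Gamma$ uniformly at random among the sets of one of the three types, so that $\mathbb P(k\in\Gamma)=\gamma/H$.

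\emph{Focusing examples, $q\ge2$.} Given $\Gamma$, Khinchine's inequality provides signs such that $g=\sum_{k\in\Gamma}\epsilon_kg_k$ satisfies $\|g\|_{q'}\gtrsim\|S_\Gamma\|_{q'}$. Choose a Schwartz function $f$ with $\|f\|_q=|X|^u$ and $(g*f)(0)\ge\frac12|X|^u\|g\|_{q'}$. Put
\[
a(x,\xi)=(H/\gamma)^w1_X(x)e^{-ix\cdot\xi}\sum_{k\in\Gamma}\epsilon_k\widehat\phi(\xi/L-k),\qquad c_k=(H/\gamma)^w1_X1_{\{k\in\Gamma\}} .
\]
Then (b) holds, because $|x|\le1/L$ on $X$. For $x\in X$, \eqref{Slow} gives
\[
T_af(x)=(H/\gamma)^wL^n(g*f)(0)\gtrsim(H/\gamma)^w\mu^{1/2}(\gamma/\mu)^{1-u}D^{1-2u}.
\]
The right side equals $\Lambda$ if we take $\gamma=H$ in $\mathrm R_1$, $\gamma=K$ in $\mathrm R_2$, and $\gamma=1$ in $\mathrm R_3$.

\emph{Spreading examples, $q\le2$.} Let $\Gamma$ be a row or $\mathcal K$. Let $v_s$ be the de la Vall\'ee Poussin kernel whose Fourier coefficients equal $1$ on $[-s,s]$. Put
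\[
V(x)=e^{ik^0\cdot x}\prod_{i<n}v_J(dx_i)\quad\text{or}\quad V(x)=\prod_{i\le n}v_{2\lambda/L}(x_i),
\]
according as $\Gamma$ is the row through $k^0$ or is $\mathcal K$. The Fourier coefficients of $V$ equal $1$ on $\Gamma$. Moreover $\|V\|_{L^1(\mathbb T^n)}\lesssim1$ and $\|V\|_\infty\lesssim\gamma$. Hence $f_0(x)=\phi(Lx)V(Lx)$ satisfies
\[
\|f_0\|_q^q\lesssim L^{-n}\gamma^{q-1},\qquad T_{\eta(\cdot/L-k)}f_0=g_k\quad(k\in\Gamma).
\]

Let $\tau\in\{1/K,1\}$ and $P=\tau LK$. Then $P$ is an integer, and $PD^2L^{-n}=\tau$ by \eqref{par}. By \eqref{packet}, there is a fixed $R_0$ such that $B(0,R_0-1)$ carries at least half of $\|g_k\|_2^2$ for every $k$. Take independent random signs $\epsilon_i$ and independent points $z_i$ uniformly distributed in $B(0,R_0)$. Set
\[
\widetilde f=\sum_{i=1}^P\epsilon_if_0(\cdot-z_i),\qquad y_k(x)=D\sum_{i=1}^P\epsilon_ig_k(x-z_i).
\]
Since $q\le2$,
\begin{equation}\label{fnorm}
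\E\|\widetilde f\|_q^q\lesssim PL^{-n}\gamma^{q-1}=\tau D^{-2}\gamma^{q-1}.
\end{equation}

Fix $x\in X$ and condition on $\Gamma$. We claim that
\begin{equation}\label{mom}
\E|y_k|\lesssim\tau,\qquad\E|y_k|^2\approx\tau,\qquad\E|y_k|^4\lesssim\tau,\qquad\E\Big(\sum_{k\in\Gamma}|y_k|^2\Big)^2\lesssim(\gamma\tau)^2 .
\end{equation}
The first two bounds follow from \eqref{packet} and the choice of $R_0$. For the last two we use the inequality
\[
\E\Big|\sum_{i=1}^P\epsilon_iY_i\Big|^4\lesssim P\,\E|Y_1|^4+(P\,\E|Y_1|^2)^2,
\]
valid for independent, identically distributed vectors $Y_i$ in a Hilbert space that are independent of the signs. Take $Y_i=(Dg_k(x-z_i))_{k\in\Gamma}$. By \eqref{S} the right side is $O(\mu\gamma\tau+(\gamma\tau)^2)$, and $\mu=\gamma/K\le\gamma\tau$. Taking a single coordinate instead gives $O(\tau+\tau^2)$. This proves \eqref{mom}.

Let $Z=\sum_{k\in\Gamma}\min(|y_k|,|y_k|^2)$. For $y\ge0$ and $A\ge1$ we have $y^2\le A\min(y,y^2)+A^{-2}y^4$. With $A$ a large constant, \eqref{mom} gives $\E Z\gtrsim\gamma\tau$. It also gives $\E Z^2\lesssim(\gamma\tau)^2$. By the Paley--Zygmund inequality, $Z\gtrsim\gamma\tau$ with probability $\gtrsim1$.

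Now define $f=\tau^{-u}\gamma^{u-1}D^{2u}\widetilde f$ and
\begin{align*}
a(x,\xi)&=\Big(\frac H{\gamma\tau}\Big)^w1_X(x)\sum_{k\in\Gamma}\frac{\overline{y_k(x)}}{\max(1,|y_k(x)|)}\,\eta(\xi/L-k),\\
c_k&=\Big(\frac H{\gamma\tau}\Big)^w1_X1_{\{k\in\Gamma\}}\min(1,|y_k|).
\end{align*}
Then (a) follows from \eqref{fnorm}, and (b) follows from $\E|y_k|\lesssim\tau$. On $X$ we have $T_a\widetilde f=(H/\gamma\tau)^wD^{-1}Z$. Hence, with probability $\gtrsim1$,
\[
T_af(x)\gtrsim H^w\gamma^{u-w}\tau^{1-u-w}D^{2u-1}.
\]
The right side equals $\Lambda$ if we take $(\gamma,\tau)=(K,1/K)$ in $\mathrm R_4$, $(H,1/K)$ in $\mathrm R_5$, and $(H,1)$ in $\mathrm R_6$.
\end{proof}

\subsection{Unbounded operators}

From now on $j$ runs over the positive multiples of a large integer $j_0$, so that the annuli $\lambda/4\le|\xi|\le6n\lambda$ are disjoint. We prove the next result for any number $N\ge1$ of inputs, since it is also needed in Section \ref{secmulti}.

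\begin{prop}\label{neg}
Let $\frac1r=\frac1p+\sum_{i=1}^N\frac1{q_i}$, where either all $q_i\ge2$ or all $q_i\le2$. Put $m_*=\sum_im_c(\varrho,p,q_i)$. If $m>m_*$, or if $m=m_*$ and $p<\infty$, then there is $a\in L^pS^m_\varrho(n,N)$ such that $T_a$ is not bounded from $L^{q_1}\times\dots\times L^{q_N}$ to $L^r$. For $m>m_*$ it is not even bounded into $L^{r,\infty}$.
\end{prop}

\begin{proof}
Fix $j$. Take independent examples $(f_i,a_i,c_{i,k})$ from Proposition \ref{random}, for the exponents $q_i$ and with the same set $X$. Put
\[
b(x,\xi)=\prod_ia_i(x,\xi_i),\qquad c_{\vec k}=\prod_ic_{i,k_i}.
\]
Then $\E\|c_{\vec k}\|_p^p\lesssim|X|$. Also $T_b(f_1,\dots,f_N)=\prod_iT_{a_i}f_i$. For a small constant $c'$, the set $Y\subset X$ where this product is at least $c'\lambda^{-m_*}$ therefore satisfies $\E|Y|\gtrsim|X|$.

Take $I$ independent samples, indexed by $\nu$. Only finitely many $\vec k$ occur. So for large $I$ the law of large numbers provides an outcome with
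\[
\sum_\nu|Y^\nu|\gtrsim I|X|,\qquad\sum_\nu\|c^\nu_{\vec k}\|_p^p\lesssim I|X|,\qquad\sum_\nu\|f_i^\nu\|_{q_i}^{q_i}\lesssim I|X|
\]
for all $\vec k$ and $i$. For an infinite exponent we use the uniform bound instead. Define
\[
b_j(x,\xi)=(I|X|)^{-1/p}\sum_\nu b^\nu(x-x_\nu,\xi),\qquad f_{j,i}=(I|X|)^{-1/q_i}\sum_\nu f_i^\nu(\cdot-x_\nu).
\]
For a Schwartz function $f$, integration by parts shows that $T_{a_i^\nu}(f(\cdot+y))\to0$ uniformly on $X$ as $|y|\to\infty$. Choose the points $x_\nu$ far enough apart. Then $|T_{b_j}(f_{j,1},\dots,f_{j,N})|\gtrsim(I|X|)^{-1/r}\lambda^{-m_*}$ on the disjoint sets $Y^\nu+x_\nu$, and
\begin{equation}\label{single}
\begin{gathered}
\|\partial_\xi^\alpha b_j(\cdot,\xi)\|_p\lesssim L^{-|\alpha|},\qquad\|f_{j,i}\|_{q_i}\lesssim1,\\
\|T_{b_j}(f_{j,1},\dots,f_{j,N})\|_{L^{r,\infty}}\gtrsim\lambda^{-m_*}.
\end{gathered}
\end{equation}

For any points $t_j\in\R^n$, the amplitude $a=\sum_j2^{jm}b_j(x-t_j,\xi)$ belongs to $L^pS^m_\varrho(n,N)$. Its $j$-th term annihilates the functions $f_{j',i}$ with $j'\ne j$, and their translates. So if $m>m_*$, the conclusion follows from \eqref{single}.

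Let $m=m_*$ and $p<\infty$. Choose the $t_j$ recursively, so far apart that two things hold. The terms of $a$ have disjoint $x$-supports, and for every $I$ the sum $F_i$ of the first $I$ functions $f_{j,i}(\cdot-t_j)$ satisfies $\|F_i\|_{q_i}\lesssim I^{1/q_i}$. Then $\|T_a(F_1,\dots,F_N)\|_r\gtrsim I^{1/r}$. Since $\frac1r>\sum\frac1{q_i}$, the operator is unbounded.
\end{proof}

\begin{prop}\label{neginf}
Let $m=m_c(\varrho,\infty,q)$, and suppose that $q\le2$, $q=\infty$ or $\varrho=0$. Then there is $a\in L^\infty S^m_\varrho$ such that $T_a$ is unbounded on $L^q$.
\end{prop}

\begin{proof}
Split the admissible values of $j$ into consecutive blocks of lengths $I=1,2,\dots$. For each block we construct an amplitude $a^{(I)}$, supported in $\xi$ in the balls $Q_k$ of that block. The seminorms of $a^{(I)}$ will be bounded uniformly in $I$, while $\|T_{a^{(I)}}\|\to\infty$.

This suffices. Indeed, $a=\sum_Ia^{(I)}$ then belongs to $L^\infty S^m_\varrho$, and $T_{a^{(I)}}=T_a\Op(\pi_I)$, where $\pi_I$ is a difference of two dilates of a fixed cut-off. The operators $\Op(\pi_I)$ are uniformly bounded on $L^q$.

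Below, $j$ runs over the $I$-th block, and $\lambda$, $L$, $\mathcal K$, $g_k$ depend on $j$.

\emph{The case $q=1$.} Take
\[
a^{(I)}=\sum_j\lambda^m\sum_{k\in\mathcal K}\overline{\operatorname{sgn}g_k(x)}\;\widehat\phi(\xi/L-k).
\]
Take $f$ with $\|f\|_1\lesssim1$ and $\widehat f=1$ on all the balls involved. Then $T_{a^{(I)}}f=\sum_j\lambda^mL^n\sum_k|g_k|$. By \eqref{packet}, $\|g_k\|_1\ge\|g_k\|_2^2/\|g_k\|_\infty\gtrsim DL^{-n}$. Since $\lambda^mHD\approx1$, we get $\|T_{a^{(I)}}\|\gtrsim I$.

\emph{The case $1<q\le2$.} For each $j$, Proposition \ref{random} gives an outcome $(a_j,f_j)$ such that, after normalisation, $\|f_j\|_q=1$, $T_{a_j}f_j\ge0$ and $\int_{B(0,1)}T_{a_j}f_j\gtrsim\lambda^{-m}$. Since $q\le2$, there are signs for which $f=\sum\epsilon_jf_j$ has $\|f\|_q\le I^{1/q}$. With $a^{(I)}=\sum\epsilon_j\lambda^ma_j$ we have
\[
\int_{B(0,1)}T_{a^{(I)}}f=\sum_j\lambda^m\int_{B(0,1)}T_{a_j}f_j\gtrsim I .
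\]
Thus $\|T_{a^{(I)}}\|\gtrsim I^{1-1/q}$.

\emph{The case $q=\infty$, or $q\ge2$ and $\varrho=0$.} Let $X$ be the smallest of the balls $B(0,1/L)$ in the block. In both situations $L^{nu}=1$ for every $j$, and $|X|^u\approx1$. Take
\[
a^{(I)}=1_X(x)e^{-ix\cdot\xi}\sum_j\lambda^m\sum_{k\in\mathcal K}\epsilon_{j,k}\,\widehat\phi(\xi/L-k).
\]
Then $T_{a^{(I)}}f=(g*f)(0)1_X$ with $g=\sum_j\lambda^mL^n\sum_k\epsilon_{j,k}g_k$, so the operator norm is $\approx\|g\|_{q'}$. By \eqref{Slow}, $\lambda^mL^n\|S_{\mathcal K}\|_{q'}\gtrsim1$. Since $q'\le2$, the inequalities of Khinchine and Minkowski give signs for which
\[
\|g\|_{q'}\gtrsim\Big(\sum_j\big(\lambda^mL^n\|S_{\mathcal K}\|_{q'}\big)^2\Big)^{1/2}\gtrsim I^{1/2}.\qedhere
\]
\end{proof}

Proposition \ref{neg} with $N=1$ and Proposition \ref{neginf} cover every case excluded by (iii). This completes the proof of Theorem \ref{main}.

\begin{remark}\normalfont
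In its arXiv version, \cite[Theorem 4.8]{RS} also asserts a bound $L^q\to L^{r,q}$ for $1<q<2\le p$ and orders up to
\[
\frac{n(\varrho-1)}q-\frac{n-1}{1+1/p}\Big(\frac1q-\frac12\Big).
\]
For $\varrho=1$ and $p<\infty$ this number exceeds $m_c$, so the assertion fails by Proposition \ref{neg}. The factor $(1+1/p)^{-1}$ appears to be a misprint for $1+1/p$. With that correction the assertion follows from Theorem \ref{main}, because $L^r\subset L^{r,q}$.
\end{remark}

\section{Applications to the boundedness of multilinear FIOs}\label{secmulti}

\begin{definition}
Following \cite{RS}, we write $a\in L^p_\Pi S^{\vec m}_{\vec\varrho}(n,N)$, where $\vec m\in\R^N$ and $\vec\varrho\in[0,1]^N$, if
\[
\|\partial_{\xi_1}^{\alpha_1}\cdots\partial_{\xi_N}^{\alpha_N}a(\cdot,\xi_1,\dots,\xi_N)\|_{L^p}\le C_\alpha\prod_i\langle\xi_i\rangle^{m_i-\varrho_i|\alpha_i|}\quad\text{for all }\alpha_1,\dots,\alpha_N .
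\]
\end{definition}

\begin{thm}\label{multi}
Let $1\le p,q_1,\dots,q_N\le\infty$ and $\frac1r=\frac1p+\sum\frac1{q_i}$. Let $\varphi_1,\dots,\varphi_N\in\Phi^2$ be SND. Then $T_a:L^{q_1}\times\dots\times L^{q_N}\to L^r$ is bounded in each of the following cases.
\begin{enumerate}
\item[(a)] $a\in L^p_\Pi S^{\vec m}_{\vec\varrho}(n,N)$ and $m_i<m_c(\varrho_i,p,q_i)$ for every $i$.
\item[(b)] $a\in L^pS^m_\varrho(n,N)$ and $m<m_*=\sum_im_c(\varrho,p,q_i)$.
\end{enumerate}
If all $q_i\ge2$ or all $q_i\le2$, then \emph{(b)} fails in general for $m>m_*$, and also for $m=m_*$ when $p<\infty$.
\end{thm}

\begin{proof}
For (a), perform the expansion \eqref{series} in each variable $\xi_i$. Write $L_i$, $H_i$ and $G_{i,j_i}^{p'}$ for the objects associated with $j_i$, $\varrho_i$ and $\varphi_i$. The coefficients satisfy
\[
\|a_{\vec j,\vec k,\vec l}\|_p\lesssim\prod_i2^{j_im_i}\langle l_i\rangle^{-M}.
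\]
The $\ell^{p'}$ norm of a tensor product is the product of the norms. So H\"older's inequality in $\vec k$ gives
\[
|T_a(f_1,\dots,f_N)|\le\sum_{\vec j,\vec l}\|(a_{\vec j,\vec k,\vec l})_{\vec k}\|_{\ell^p}\prod_iG^{p'}_{i,j_i}\big(f_i(\cdot+l_i/L_i)\big).
\]
There are $O(\prod H_i)$ values of $\vec k$. By H\"older's inequality in $x$ and Proposition \ref{vector}, the term with indices $\vec j,\vec l$ has $L^r$ quasi-norm
\[
\lesssim\prod_i2^{j_i(m_i-m_c(\varrho_i,p,q_i))}\langle l_i\rangle^{-M}\|f_i\|_{q_i}.
\]
For large $M$, these bounds are summable after being raised to the power $\min(1,r)$.

For (b), write $m=\sum m_i$ with $m_i<m_c(\varrho,p,q_i)\le0$. Then $L^pS^m_\varrho(n,N)\subset L^p_\Pi S^{\vec m}_{(\varrho,\dots,\varrho)}(n,N)$, and (a) applies. The last assertion is Proposition \ref{neg}.
\end{proof}

\begin{remark}\normalfont
For $N\ge2$ we do not decide the case $m=m_*$, $p=\infty$. Nor do we determine the optimal order when the $q_i$ lie on both sides of $2$. In that range, for $n\ge3$ and $\varrho=1$, a better order than $m_*$ is known for translation-invariant bilinear operators \cite{KMT}.
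\end{remark}

\end{document}
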